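\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\T{\mathbb T}
\newcommand\e{\varepsilon}
\newcommand\p{\partial}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newtheorem{theo}{Theorem}

\begin{document}

\title[Delayed instabilities via Cole--Hopf]{Delayed instabilities in complex
Burgers equations via the Cole--Hopf transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the viscous Burgers equation on the torus with an imaginary forcing,
Strani and Texier [{\it Time-delayed instabilities in complex Burgers
equations}, SIAM J.~Math.~Anal.~2015] proved that real oscillating data go
through a phase of linear growth before any exponential amplification is seen.
We give short proofs of both their theorems, using the fact that the Cole--Hopf
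transformation reduces the equation to its own linearization. The linear growth
estimate comes down to a one-line inequality for a Fourier multiplier, and holds
on a time interval twice as long, with no loss of derivatives. The same formula
describes solutions of arbitrary amplitude, a case that was left open.
\end{abstract}

\maketitle

\section{Introduction}

We consider the forced viscous Burgers equation
$$ {\rm (B)}_\e \qquad \p_t u + u \p_x u - \e \p_x^2 u = i, $$
for a complex unknown $u(t,x)$, with $t \geq 0$, $x \in \T = \R/\Z$ and $\e > 0$,
and with real data that oscillate at frequency $k_0/\e$. Strani and Texier
\cite{ST} showed that the solutions stay close to $it$, up to a real constant,
for a time $O(1)$, much as if $u - it$ solved the linearized equation
\begin{equation} \label{lin}
 \p_t \phi + i t \p_x \phi - \e \p_x^2 \phi = 0.
\end{equation}
We give a short proof of their results, in which \eqref{lin} serves as an exact
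reformulation of ${\rm (B)}_\e$ and no approximation is made.

\subsection{Background}

The inviscid equation ${\rm (B)}_0$ is strongly ill-posed: by a theorem of
Lerner, Morimoto and Xu \cite{LMX}, a real datum which is not analytic has no
local $C^2$ solution. The cause is a loss of hyperbolicity, a mechanism studied
for general first-order systems by Lerner, Nguyen and Texier \cite{LNT}.

The article \cite{ST} shows that viscosity postpones the instability. Its first
theorem, on linear growth, is proved by constructing an approximate solution and
controlling the remainder through commutator estimates, time-weighted energy
estimates and a continuation argument. Its second theorem, on amplification, is
proved by a mode-by-mode analysis of Duhamel's formula and a second continuation
argument. We know of no other proofs of these results.

Our tool is the transformation of Hopf \cite{H} and Cole \cite{C}. It was
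applied to complex solutions of the unforced equation on the line by
Pol\'a\v{c}ik and \v{S}ver\'ak \cite{PS}, who derived global existence and
blow-up from the absence or presence of zeros of a complex solution to the heat
equation. We adopt their point of view.

\subsection{Observations}

Equation \eqref{lin} multiplies the mode $e^{2 i \pi k k_0 x/\e}$ by
$\exp\big(\pi k k_0 t (t - 4 \pi k k_0)/\e\big)$. For $k = 1$, this factor
decreases until $t = 2 \pi k_0$ and is back to $1$ at $t = 4 \pi k_0$. In
\cite{ST} these are called the {\it transition time} and the {\it amplification
time}.

Our first observation is that if $\phi$ solves \eqref{lin} and has no zeros, then
$$ u = i t - 2 \e \, \p_x \phi/\phi $$
solves ${\rm (B)}_\e$. Up to the amplification time no mode exceeds its initial
size, so that a $\phi$ which starts close to $1$ stays close to $1$.

The second is that the term $i t \p_x$ merely translates by $i t^2/2$. This is
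the classical passage to an accelerated frame, here with an imaginary
acceleration. Thus all products of modes with a given total frequency are
amplified by the same factor, and they differ only in how much they are damped.

\subsection{Results}

As in \cite{ST}, data are real, and $k_0/\e$ is understood to be an integer, so
that $a(k_0 x/\e)$ is a function on $\T$.\footnote{For arbitrary $\e > 0$, the
statements and proofs are the same on any circle whose length is a multiple of
$\e/k_0$, with integrals read as averages.} We write $\bar a = \int_\T a \, dx$
for the mean of $a$, and $|f|_{H^s}^2 = \sum_{j \leq s} |\p^j f|_{L^2(\T)}^2$.

\begin{theo} \label{th1}
For every integer $s \geq 1$ there are $\delta, C > 0$, depending only on $s$,
with the following property. Let $k_0 \in \N^*$, and let $a \in H^s(\T)$ satisfy
${\bf a} := |a(k_0 \cdot) - \bar a|_{H^s} \leq \delta$. Then for all
$0 < T \leq 4 \pi k_0$ and all $\e$, equation ${\rm (B)}_\e$ has a unique
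solution $u \in C^0([0,T], H^s(\T))$ with $u(0,x) = a(k_0 x/\e)$. It has the form
$u(t,x) = i t + v(t/\e, x/\e)$, where, for $0 \leq \tau \leq T/\e$,
\begin{equation} \label{growth}
 |\re v(\tau) - \bar a|_{H^s} \leq C \, {\bf a}, \qquad
 |\im v(\tau)|_{H^s} \leq C \, \e \tau \, {\bf a}.
\end{equation}
\end{theo}

This contains Theorem 1 of \cite{ST}. There it is assumed that $s \geq 2$, that
$T < 2 \pi k_0$, and that $\e$ and $|a - \bar a|_{H^{s+1}}$ are small, and
\eqref{growth} is obtained with the larger quantity
$(1 + \e \tau C(T)) |a(k_0 \cdot) - \bar a|_{H^{s+1}}$ in place of ${\bf a}$.

\begin{theo} \label{th2}
Let $k_0 \in \N^*$, $T > 0$ and $\alpha > 0$, and let $a \in H^1(\T)$ satisfy
$a_1 := \int_\T e^{-2 i \pi x} a(x) \, dx \neq 0$. For all small $\e$, equation
${\rm (B)}_\e$ has a unique solution
$u \in C^0([0, 4 \pi k_0 + \e T], H^1(\T))$ with
$u(0,x) = \e^\alpha a(k_0 x/\e)$. On this time interval, the coefficient
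$u_1(t) := \int_\T e^{-2 i \pi k_0 x/\e} u(t,x) \, dx$ satisfies
\begin{equation} \label{ampl}
 |u_1(t)| \geq \frac12 \,
 e^{\pi k_0 (t - 2 \pi k_0)^2/\e - 4 (\pi k_0)^3/\e} \, |u_1(0)|.
\end{equation}
\end{theo}

This is Theorem 2 of \cite{ST}, with the condition $\alpha > 1/3$ relaxed to
$\alpha > 0$. Section \ref{sec:basic} sets up the representation formula, from
which Theorems \ref{th1} and \ref{th2} are deduced in Sections \ref{sec:proof1}
and \ref{sec:proof2}.

\subsection{Comments}

{\it On Theorem {\rm \ref{th1}} and its proof.} We compare the flow of
\eqref{lin} with the heat flow, which preserves real functions. This is
inequality \eqref{key}. Apart from it, the bounds use only the fact that
$H^{s+1}(\T)$ is an algebra. The solution is explicit, so that no local existence
theory or continuation argument is needed. On the other hand, the argument is
tied to the Burgers nonlinearity, in a way that energy methods are not.

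\smallskip

{\it On Theorem {\rm \ref{th2}} and its proof.} Near the transition time the
leading mode is exponentially small, and one must check that nonlinear
interactions do not cancel it. By our second observation, this reduces to the
fact that integers with sum $1$ have a sum of squares at least $1$. The proof
gives equality in \eqref{ampl}, with $1 + O(\e^\alpha)$ in place of $1/2$.

\subsection{The open problem of Strani and Texier}

Conjecture (C) in \cite{ST} predicts that a bounded phase followed by exponential
growth also occurs for data of amplitude $O(1)$. The representation formula
settles this as well. Given a non-constant $a \in H^1(\T)$, let $\gamma_k$ be the
Fourier coefficients of $E/\bar E$, where
$$ E(x) := \exp\Big( - \frac{1}{2 k_0} \int_0^x (a - \bar a) \Big). $$
Since $E$ is real and non-constant, there is a smallest $N \geq 1$ with
$\gamma_N \neq 0$. Since $E$ is positive, $|\gamma_N| < 1$.

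\begin{theo} \label{th3}
Let $k_0 \in \N^*$ and let $a \in H^1(\T)$ be non-constant. As $\e \to 0$, the
maximal $H^1$ solution to ${\rm (B)}_\e$ with $u(0,x) = a(k_0 x/\e)$ has lifespan
$$ T_\e = 4 \pi k_0 N + \e \sigma_\star + o(\e), \qquad
 \sigma_\star := \frac{\ln (1/|\gamma_N|)}{(2 \pi k_0 N)^2}, $$
and $|u(t)|_{L^\infty} \to \infty$ as $t \to T_\e$. For some $C = C(a,k_0)$, all
small $\e$ and all $0 \leq t \leq 4 \pi k_0 N$,
\begin{equation} \label{twosided}
 C^{-1} \leq e^{-\pi k_0 N t (t - 4 \pi k_0 N)/\e} \,
 |u(t) - i t - \bar a|_{L^\infty} \leq C.
\end{equation}
\end{theo}

The oscillations thus decay until $t = 2 \pi k_0 N$, grow back exponentially, and
blow up just after $t = 4 \pi k_0 N$. Every non-zero multiple of $\sin (2 \pi x)$
has $N = 1$, so that $4 \pi k_0$ cannot be replaced with a larger constant in
Theorem \ref{th1}. Theorem \ref{th3} is proved in Section \ref{sec:proof3}, and
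plays no role in the proofs of the first two theorems.

\section{Basic analysis: the representation formula} \label{sec:basic}

Consider a datum $u(0,x) = b(k_0 x/\e)$, with $b \in H^s(\T)$ real and
$s \geq 1$. Throughout, we use notation
$$ \kappa := 2 \pi k_0, \qquad \tau := \frac{t}{\e}, \qquad
 \theta := \frac{\e \tau}{2 \kappa} = \frac{t}{4 \pi k_0}, $$
so that the amplification time corresponds to $\theta = 1$.

\subsection{Reduction to a linear equation} \label{sec:CH}

We set
\begin{equation} \label{ansatz}
 u(t,x) = i t + \bar b + w\Big( \frac{t}{\e}, \frac{x - \bar b t}{\e} \Big),
\end{equation}
which turns ${\rm (B)}_\e$ into
\begin{equation} \label{eq:w}
 \p_\tau w + (i \e \tau + w) \p_y w - \p_y^2 w = 0, \qquad
 w(0) = w_0 := b(k_0 \cdot) - \bar b.
\end{equation}
The function $P(y) := - \frac12 \int_0^y w_0$ is $1/k_0$-periodic, since $w_0$
has mean zero, and $|P|_{H^{s+1}} \leq |w_0|_{H^s}$. We expand
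$\psi_0 := e^P - 1 = \sum_{k \in \Z} c_k e^{i \kappa k y}$ and define
\begin{equation} \label{def:psi}
 \psi(\tau,y) := \sum_{k \in \Z} m_k(\tau) c_k e^{i \kappa k y}, \qquad
 m_k(\tau) := e^{- \kappa^2 \tau (k^2 - \theta k)}.
\end{equation}
The $m_k$ are bounded uniformly in $k$ on bounded time intervals, and have
Gaussian decay in $k$ for $\tau > 0$. Hence $\psi$ is continuous in
$\tau \geq 0$ with values in $H^{s+1}$, and smooth for $\tau > 0$. Since
$m_k' = (\e \tau \kappa k - \kappa^2 k^2) m_k$, the function $\phi := 1 + \psi$
solves $\p_\tau \phi + i \e \tau \p_y \phi - \p_y^2 \phi = 0$.

On any time interval containing $0$ on which $\phi$ has no zeros, let
\begin{equation} \label{CH}
 w := - 2 \, \p_y \phi/\phi.
\end{equation}
Then $w$ is continuous in time with values in $H^s$, its initial value is
$-2 P' = w_0$, and the Cole--Hopf identity
$$ \p_\tau w + (i \e \tau + w) \p_y w - \p_y^2 w
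 = - 2 \p_y \Big( \frac{\p_\tau \phi + i \e \tau \p_y \phi - \p_y^2 \phi}{\phi}
 \Big) $$
shows that $w$ solves \eqref{eq:w}.

\subsection{Uniqueness}

If $u, \tilde u \in C^0([0,T], H^1)$ solve ${\rm (B)}_\e$, then
$z = u - \tilde u$ belongs to $C^0 H^1 \cap C^1 H^{-1}$ and solves
$\p_t z - \e \p_x^2 z = - \frac12 \p_x ((u + \tilde u) z)$. With
$M = \sup |u + \tilde u|$, we find
$$ \frac{d}{dt} |z|_{L^2}^2
 \leq M |z|_{L^2} |\p_x z|_{L^2} - 2 \e |\p_x z|_{L^2}^2
 \leq \frac{M^2}{8 \e} |z|_{L^2}^2. $$
By Gronwall's lemma, this gives uniqueness in all three theorems.

\subsection{Small data}

Fix $K = K(s) \geq 1$ so large that the norm $\|f\| := K |f|_{H^{s+1}}$ satisfies
$\|fg\| \leq \|f\| \|g\|$ and $\sum_k |\hat f(k)| \leq \|f\|$. The exponential
series gives
\begin{equation} \label{rho}
 \rho := \|\psi_0\| \leq e^{\|P\|} - 1 \leq 2 K |w_0|_{H^s},
 \qquad \mbox{if } K |w_0|_{H^s} \leq 1.
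\end{equation}
If $\|\psi\| \leq 1/2$, then $\phi = 1 + \psi$ has no zeros, and \eqref{CH} reads
\begin{equation} \label{series}
 w = W(\psi) := - 2 \p_y \log (1 + \psi)
 = 2 \p_y \sum_{n \geq 1} \frac{(-\psi)^n}{n}.
\end{equation}
If also $\|\chi\| \leq 1/2$, then
$\|\psi^n - \chi^n\| \leq n 2^{1-n} \|\psi - \chi\|$, and summing over $n$,
\begin{equation} \label{lip}
 |W(\psi) - W(\chi)|_{H^s} \leq 4 \|\psi - \chi\|.
\end{equation}

\section{Proof of Theorem \ref{th1}: linear growth up to the amplification time}
\label{sec:proof1}

Let $b = a$ and $0 \leq \theta \leq 1$. Then $k^2 - \theta k \geq 0$, so that
$m_k \leq 1$ for all $k \in \Z$. We compare $m_k$ with the heat multiplier
$e^{-q}$, where $q = \kappa^2 k^2 \tau$. Using $|k| \leq k^2$, then the convexity
of the exponential,
\begin{equation} \label{key}
 |m_k - e^{-q}| \leq e^{-q} (e^{\theta q} - 1)
 \leq \theta e^{-q} (e^{q} - 1) \leq \theta.
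\end{equation}
Therefore the real function $\chi(\tau) := e^{\tau \p_y^2} \psi_0$ and the
function $\psi(\tau)$ satisfy
\begin{equation} \label{compare}
 \|\psi\| \leq \rho, \qquad \|\chi\| \leq \rho, \qquad
 \|\psi - \chi\| \leq \theta \rho.
\end{equation}
Now let ${\bf a} \leq \delta := 1/(4K)$. By \eqref{rho},
$\rho \leq 2 K {\bf a} \leq 1/2$, so that the solution $w = W(\psi)$ exists for
$0 \leq \theta \leq 1$, that is, for $0 \leq t \leq 4 \pi k_0$. Since $W(0) = 0$
and $W(\chi)$ is real, \eqref{lip} and \eqref{compare} yield
$$ |w|_{H^s} \leq 8 K {\bf a}, \qquad
 |\im w|_{H^s} \leq |W(\psi) - W(\chi)|_{H^s} \leq 8 K \theta \, {\bf a}. $$
As $\theta \leq \e \tau$, these bounds give \eqref{growth} for
$v(\tau,y) := \bar a + w(\tau, y - \bar a \tau)$, with $C = 8K$. \qed

\section{Proof of Theorem \ref{th2}: amplification of small data}
\label{sec:proof2}

Let $s = 1$ and $b = \e^\alpha a$, so that $\rho = O(\e^\alpha)$ by \eqref{rho}.
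The time interval is $0 \leq \tau \leq 2 \kappa/\e + T$, on which $\theta \leq 2$
if $\e$ is small. Then $m_k \leq 1$ for $k \neq 1$, while
$$ m_1 = e^{\kappa^2 \theta (\tau - 2 \kappa/\e)} \leq e^{2 \kappa^2 T}. $$
Thus $\|\psi\| \leq e^{2 \kappa^2 T} \rho \leq 1/2$ for small $\e$, and the
solution exists on the whole interval.

The coefficient of $e^{i \kappa y}$ in $\psi^n$ is the sum of the products
$c_{j_1} \cdots c_{j_n} m_{j_1} \cdots m_{j_n}$ over all integers with
$j_1 + \dots + j_n = 1$. For such integers,
$$ m_{j_1} \cdots m_{j_n}
 = e^{- \kappa^2 \tau (j_1^2 + \dots + j_n^2 - \theta)} \leq m_1, $$
so that this coefficient has modulus at most $m_1 \rho^n$. By \eqref{series}, the
coefficient $w_1(\tau)$ of $e^{i \kappa y}$ in $w(\tau)$ then satisfies
$$ \Big| \frac{w_1(\tau)}{m_1(\tau)} + 2 i \kappa c_1 \Big|
 \leq 2 \kappa \sum_{n \geq 2} \frac{\rho^n}{n} \leq 2 \kappa \rho^2. $$
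We use this at time $\tau$ and at time $0$, where $w_1(0) = \e^\alpha a_1$ and
$m_1(0) = 1$, and find, uniformly in $\tau$,
$$ \frac{w_1(\tau)}{m_1(\tau)} = w_1(0) + O(\e^{2 \alpha})
 = w_1(0) \big( 1 + O(\e^\alpha) \big). $$
By \eqref{ansatz}, $|u_1(t)| = |w_1(t/\e)|$, and $m_1(t/\e)$ is exactly the
exponential factor in \eqref{ampl}. This proves \eqref{ampl} for small $\e$. \qed

\section{Proof of Theorem \ref{th3}: large data and blow-up} \label{sec:proof3}

Let $s = 1$ and $b = a$. Adding a constant to $P$ does not change \eqref{CH}, so
we may assume that $e^P$ has mean $1$. Then $c_k = \gamma_k$ for $k \neq 0$, and
$c_k = 0$ for $|k| < N$. The number $\rho = \|\psi_0\|$ need not be small, but it
is independent of $\e$. If $\theta \leq N + 1/2$, then $k^2 - \theta k \geq 1$
for $k < 0$ and for $k > N$, hence
\begin{equation} \label{onemode}
 \phi = 1 + \gamma_N m_N e^{i \kappa N y} + r, \qquad
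 |r| \leq \rho \, e^{- \kappa^2 \tau}.
\end{equation}

\subsection{Up to time $4 \pi k_0 N$}

Let $\theta \leq N$. For $|k| \geq N$ we have
$k^2 - \theta k \geq N (N - \theta)$, so that $m_k \leq m_N \leq 1$. Consequently
\begin{equation} \label{phi:bounds}
 |\phi| \leq 1 + \rho, \qquad
 \kappa N |\gamma_N| \, m_N \leq |\p_y \phi|_{L^\infty}
 \leq \kappa \, m_N \sum_k |k c_k|,
\end{equation}
where the sum is finite since $\psi_0 \in H^2$. Choose $L > 0$, independent of
$\e$, such that $\rho e^{- \kappa^2 L} \leq (1 - |\gamma_N|)/2$. For
$\tau \geq L$, \eqref{onemode} gives $|\phi| \geq (1 - |\gamma_N|)/2$. For
$\tau \leq L$, we have $\theta = O(\e)$. The maximum principle gives
$1 + \chi \geq \min e^P$, and \eqref{compare}, which does not require smallness
of $\rho$, gives $|\phi| \geq \min e^P - O(\e)$.

Thus for small $\e$, $|\phi|$ is bounded away from zero on $\{\theta \leq N\}$,
uniformly in $\e$. The solution exists there, and by \eqref{CH} and
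\eqref{phi:bounds}, $|w|_{L^\infty}$ is bounded above and below by constant
multiples of $m_N$. This is \eqref{twosided}.

\subsection{Blow-up}

We use a continuity argument in the manner of \cite[Proposition 2.2]{PS}. Let
$\tau = 2 \kappa N/\e + \sigma$, with $0 \leq \sigma \leq 2 \sigma_\star$. As
$\e \to 0$, uniformly in $\sigma$ and $y$, we have $\theta \to N$, $r \to 0$ and
$$ |\gamma_N| \, m_N = |\gamma_N| \, e^{\kappa^2 N \theta \sigma}
 \longrightarrow e^{(\kappa N)^2 (\sigma - \sigma_\star)}. $$
Fix $0 < \eta < \sigma_\star$, and let $\e$ be small. By \eqref{onemode}, $\phi$
has no zeros for $\sigma \leq \sigma_\star - \eta$. At
$\sigma = \sigma_\star + \eta$, we have $|\gamma_N| m_N > 1 + |r|$, so that the
loop $y \in \T \mapsto \phi(\tau,y)$ winds $k_0 N$ times around the origin. At
$\tau = 0$ its winding number is zero. Hence $\phi$ vanishes for the first time
at some $\tau_\e$ with $|\tau_\e - 2 \kappa N/\e - \sigma_\star| \leq \eta$.

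Finally, $\phi$ has mean $1$, so that $\max_y |\phi| \geq 1$. For
$\tau < \tau_\e$, we have $\p_y \ln |\phi| = - \frac12 \re w$, and therefore
$\min_y |\phi| \geq \exp(- \frac12 |w|_{L^\infty})$. The left-hand side tends to
$0$ as $\tau \to \tau_\e$, which forces $|w|_{L^\infty} \to \infty$. The lifespan
is thus $T_\e = \e \tau_\e$, and since $\eta$ is arbitrary, the proof is
complete. \qed

\end{document}
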